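\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newcommand{\R}{\mathbb R}
\newcommand{\cone}{\mathop{\mathrm{cone}}}

\newcounter{claim}
\newenvironment{claim}
{\refstepcounter{claim}\begin{trivlist}\item[]{\bf Claim~\theclaim}\space\itshape}
{\end{trivlist}}
\newenvironment{cpf}
{\begin{trivlist}\item[]{\em Proof of claim.}}{\hfill$\diamond$\end{trivlist}}

\begin{document}

\title{On the monotone diameter of half-integral polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $d$-dimensional half-integral polytope has monotone diameter at most $\floor*{\frac{5d-1}{3}}$, and that this value is attained for each $d\ge1$.
This answers a question of Black.
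The best previous bounds were $3d$ from above and $\floor*{\frac32 d}$ from below.
\end{abstract}

\section{Introduction}

A vector $c$ is \emph{generic} for a polytope $P$ if the linear function $cx$ is not constant on any edge of $P$.
Every nonempty face of $P$ then has a unique point maximizing $cx$, which we call its \emph{optimum}.
A path along the edges of $P$ is \emph{monotone} if $cx$ increases at each step.
The \emph{monotone distance} $\delta(u,v)$ is the least number of edges in a monotone path from the vertex $u$ to the vertex $v$.
The \emph{monotone diameter} of $P$ is the largest value of $\delta(u,v)$, where $c$ is generic, $u$ is any vertex, and $v$ is the optimum of $P$.
It is at least the diameter of the graph of $P$, and it bounds from below the worst-case number of simplex pivots on $P$ under every pivot rule.

Our subject is the monotone diameter of \emph{half-integral polytopes}, whose vertices have all coordinates in $\{0,\frac12,1\}$.
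Examples include the fractional matching and stable set polytopes \cite{Bal65} and the linear relaxation of the boolean quadric polytope \cite{Pad89}.
Up to scaling, half-integral polytopes are the case $k=2$ of \emph{$(0,k)$-polytopes}, the polytopes with vertices in $\{0,\dots,k\}^n$.

In dimension $d$, the diameter of a $(0,k)$-polytope is at most $d$ for $k=1$ by Naddef~\cite{Nad89}, and at most $kd$ in general by Kleinschmidt and Onn~\cite{KleOnn92}.
Del Pia and Michini~\cite{DelMic16} lowered this to $\floor*{(k-\frac12)d}$ for $k\ge2$, and showed that $\floor*{\frac32d}$ is the exact maximum for $k=2$.
Deza and Pournin~\cite{DezPou18} obtained a further improvement for $k\ge3$.
Monotone paths behave differently.
Naddef's tight bound remains valid for $k=1$, whereas Black~\cite{Bla26} recently found $(0,3)$-polytopes whose monotone diameter is exponential in $d$.
For the remaining value $k=2$, Black~\cite{Bla22} proved an upper bound of $3d$, and asked whether the gap between $\frac32d$ and $3d$ can be narrowed.

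We close this gap in every dimension.

\begin{theorem}\label{th: main}
For $d\ge1$, every $d$-dimensional half-integral polytope has monotone diameter at most $\floor*{\frac{5d-1}{3}}$.
\end{theorem}

The proof builds on the idea behind the bound of Del Pia and Michini.
Distances to faces are measured by integral linear functions, so that moving one coordinate across the cube takes at most two steps.
The saving comes from the fact that such a crossing either follows a single edge, or makes some other coordinate cheaper.
Lemma~\ref{lem: flip} is a monotone form of this principle.
We combine it with the shadow paths used in \cite{BlaDeLKafSan21,Bla22}, and with a new way of reaching a vertex at which it applies.

The bound of Theorem~\ref{th: main} is best possible.

\begin{theorem}\label{th: tight}
For every $d\ge1$, some $d$-dimensional half-integral polytope has monotone diameter $\floor*{\frac{5d-1}{3}}$.
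\end{theorem}

In view of Theorem~\ref{th: main}, it suffices to exhibit a vertex at least this far from the optimum.
We start from a zonotope and attach to its lowest vertex a path that a monotone walk cannot leave.
Non-improving directions were also used to remove shortcuts in \cite{Bla26}, by means of a Minkowski sum that needs $k\ge3$.
Throughout the paper we apply the map $x\mapsto 2x-(1,\dots,1)$, so that vertices have coordinates in $\{-1,0,1\}$, and we write $e^i$ for the unit vectors.

\begin{proof}[Proof of Theorem~\ref{th: tight}]
For $d=1$ take a segment.
Otherwise write $d=3m+2+\varepsilon$ with $m\ge0$ and $\varepsilon\in\{0,1,2\}$.
Index the coordinates by $0,1,\dots,m$ and by a set $I$, which consists of $a_0$, of $a_l,b_l$ for $l=1,\dots,m$, and of the first $\varepsilon$ of the symbols $s,t$.
Let $z_0=0$, $z_1=\dots=z_m=1$, and $z_i=-1$ for $i\in I$.
Let $\Gamma$ consist of the vectors
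\[
e^0,\ e^{a_0},\ e^{a_0}-e^0,\qquad\text{and}\qquad e^{a_l},\ e^{b_l},\ e^{a_l}-e^l,\ e^{b_l}-e^l\quad(l=1,\dots,m),
\]
together with $2e^s$ if $\varepsilon=1$, and with $e^s,e^t,e^s+e^t$ if $\varepsilon=2$.
The zonotope $P_0=z+\sum_{g\in\Gamma}[0,g]$ has dimension $d$, and its vertices lie in $\{-1,0,1\}^d$.
Choose $c$ with entries linearly independent over $\mathbb Q$ and with
\[
1<c_0<c_1<\dots<c_m<c_i<2\qquad\text{for all } i\in I.
\]
Then $cg>0$ for all $g\in\Gamma$, so $z$ minimizes $cx$ over $P_0$ and $v=z+\sum_{g\in\Gamma}g$ maximizes it.
No two vectors of $\Gamma$ are parallel.
Hence each vertex of $P_0$ is $z$ plus the sum of a unique subset of $\Gamma$, and the subsets of adjacent vertices differ in one element (see \cite[Section~7.3]{Zie95}).
Every path from $z$ to $v$ on $P_0$ therefore has at least $|\Gamma|=4m+3+\floor*{\frac32\varepsilon}$ edges.

Set $u^0=z$, and for $j=1,\dots,m$ define $u^j=z-e^1-\dots-e^j$ and
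\[
D_j=\{e^j\}\cup\{e^{l-1}-e^l:1\le l\le j\}\cup\{-e^l:j<l\le m\}\cup\{e^i-e^0-\dots-e^j:i\in I\}.
\]
Let $P$ be the convex hull of the vertices of $P_0$ and of the points $u^j$ and $u^j+g$, for $j=1,\dots,m$ and $g\in D_j$.
All these points lie in $\{-1,0,1\}^d$.
With $\sigma(x)=\sum_{i\in I}(x_i+1)$, they all satisfy
\begin{equation}\label{e: prefix}
x_0+\dots+x_l+(l+1)\sigma(x)\ge0,\qquad l=0,\dots,m.
\end{equation}
Indeed, this is immediate if $\sigma(x)\ge1$.
The listed points with $\sigma(x)=0$ are nonnegative in the coordinates $0,\dots,m$, except for the points $u^j+e^{l-1}-e^l$, where the only entry $-1$ among these coordinates follows an entry $1$.

Fix $j\ge1$.
The following $d$ inequalities are valid for $P$ and tight at $u^j$: those in \eqref{e: prefix} with $l\le j$, the bounds $x_l\le1$ for $j<l\le m$, and the bounds $x_i\ge-1$ for $i\in I$.
Each of the $d$ vectors in $D_j$ makes one of them slack and keeps the others tight, and distinct vectors make distinct inequalities slack.
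Thus these inequalities define the simplicial cone $u^j+\cone(D_j)$.
As $u^j+D_j\subseteq P$, the point $u^j$ is a vertex of $P$ and its edge directions are exactly the vectors of $D_j$.
By the choice of $c$, the only $g\in D_j$ with $cg>0$ is $e^j$, and the corresponding edge ends at $u^{j-1}$.

A monotone path from $u^m$ to $v$ must therefore begin with $u^m,u^{m-1},\dots,u^0=z$.
Every point added to $P_0$, other than $z$ itself, has a smaller objective value than $z$.
So $v$ is the optimum of $P$, and the rest of the path visits only vertices of $P_0$.
An edge of $P$ joining two such vertices is also an edge of $P_0$.
We conclude that
\[
\delta(u^m,v)\ge m+|\Gamma|=5m+3+\floor*{\tfrac32\varepsilon}=\floor*{\tfrac{5d-1}{3}}.\qedhere
\]
\end{proof}

In particular, for $d=5$ and for all $d\ge7$, the largest monotone diameter of a half-integral polytope is strictly greater than the largest diameter.
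By \cite{Nad89,Bla26}, $k=2$ is thus the first value for which the two quantities differ, and the last for which the monotone diameter is polynomial in $d$.

It remains to prove Theorem~\ref{th: main}.

\section{Proof of main result}

We begin with a normalization.

\begin{lemma}\label{lem: normal}
In proving Theorem~\ref{th: main} we may assume that the vertices of $P$ lie in $\{-1,0,1\}^d$, that all entries of $c$ are positive, and that $cg\neq0$ for every nonzero $g\in\{-2,\dots,2\}^d$.
\end{lemma}

\begin{proof}
The projection onto a suitable set of $d$ coordinates is injective on the affine hull of $P$.
It preserves the graph of $P$, and it carries $cx$ to a linear function plus a constant.
A small perturbation of $c$ gives the last property and does not change the orientation of any edge.
Finally, we replace $x_i$ by $-x_i$ whenever $c_i<0$.
\end{proof}

From now on $P$ and $c$ are as in Lemma~\ref{lem: normal}, and $v$ is the optimum of $P$.
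For a set $K$ of indices, $x_K$ is the corresponding subvector of $x$, and $c[K]=\sum_{i\in K}c_ie^i$.
Two vertices $x,y$ satisfy $c[K]x=c[K]y$ only if $x_K=y_K$.
A neighbor $y$ of $x$ is \emph{improving} if $cy>cx$.
We use three standard facts.
Fixing some coordinates to $1$ or $-1$ in a face of $P$ yields a face of $P$.
A vertex that does not maximize a linear function over a face has a neighbor in that face with a larger value.
Lastly, if $x$ is the optimum of the set of maximizers of a vector $a$ over a face $Q$, then $x$ maximizes $c+\lambda a$ over $Q$ for all large $\lambda$.

The following lemma describes one step of the parametric simplex method of Gass and Saaty~\cite{GasSaa55}.

\begin{lemma}\label{lem: step}
Let $x$ be a vertex of a face $Q$ of $P$.
\begin{enumerate}[(i)]
\item Suppose that $x$ maximizes $o$, but not $o'$, over $Q$.
Then there are $\theta\in[0,1)$ and a neighbor $y\in Q$ of $x$ such that $o'y>o'x$, and both $x$ and $y$ maximize $o^\theta=(1-\theta)o+\theta o'$ over $Q$.
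\item Suppose that $x$ maximizes $c+\lambda a$ over $Q$ for some $\lambda\ge0$, but is not the optimum of $Q$.
Then $x$ has an improving neighbor $y\in Q$ with $ay<ax$ that maximizes $c+\lambda'a$ over $Q$ for some $\lambda'\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the largest number in $[0,1]$ for which $x$ maximizes $o^\theta$ over $Q$; then $\theta<1$.
Some vertex $z$ of $Q$ has $o^\tau z>o^\tau x$ for values $\tau>\theta$ arbitrarily close to $\theta$.
It follows that $o^\theta z=o^\theta x$ and $o'z>o'x$.
So $x$ does not maximize $o'$ over the face of $Q$ that maximizes $o^\theta$, and we find $y$ in this face.
For (ii), apply (i) with $o=c+\lambda a$ and $o'=c$, and put $\lambda'=(1-\theta)\lambda$.
From $(c+\lambda'a)(y-x)=0$ and $cy>cx$ we get $ay<ax$.
\end{proof}

When $a$ is integral, the number of such steps is bounded by the total decrease of $ax$.
This observation is due to \cite{BlaDeLKafSan21}, and it underlies the bound $3d$ in \cite{Bla22}.
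It takes the place of the bound on the distance to a face in \cite{DelMic16}.

\begin{lemma}\label{lem: release}
Let $x$ be a vertex of a face $Q$ with optimum $y$, and let $S$ be a set of indices with $x_i\ne0$ for all $i\in S$.
If $x$ is the optimum of $\{z\in Q:z_S=x_S\}$, then $\delta(x,y)\le\sum_{i\in S}|x_i-y_i|$.
\end{lemma}

\begin{proof}
Let $a=\sum_{i\in S}x_ie^i$.
The face $\{z\in Q:z_S=x_S\}$ is the set of maximizers of $a$ over $Q$, so $x$ maximizes $c+\lambda a$ over $Q$ for large $\lambda$.
Repeated use of Lemma~\ref{lem: step}(ii) gives a monotone path from $x$ to $y$ along which the integer $az$ decreases at each step.
Its length is at most $ax-ay=\sum_{i\in S}|x_i-y_i|$.
\end{proof}

For a vertex $x$ and a set $J$ of indices, let
\[
P_J(x)=\{y\in P:y_i=x_i\text{ for all }i\notin J\}.
\]
We call $S$ \emph{admissible} for $x$ if $P_S(x)$ is a face of $P$ and $x_i\neq0$ for all $i\in S$.
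Every $J\subseteq S$ is then admissible as well, and we denote by $x^J$ the optimum of $P_J(x)$.
In particular $x^\emptyset=x$.
We say that $J$ is \emph{flipped} if it is nonempty and $x^J_i=-x_i$ for all $i\in J$.

\begin{lemma}\label{lem: flip}
Let $J$ be admissible for the vertex $x$.
\begin{enumerate}[(i)]
\item If no subset of $J$ is flipped, then $\delta(x,x^J)\le|J|$.
\item If $J$ is an inclusionwise minimal flipped set, then $\delta(x,x^J)\le\min\{|J|+1,\frac32|J|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i\in J$, Lemma~\ref{lem: release} applied to $Q=P_J(x)$ gives $\delta(x^{J\setminus\{i\}},x^J)\le|x_i-x^J_i|$.
If $J$ is nonempty and not flipped, the right-hand side is at most one for some $i$, and (i) follows by induction on $|J|$.
In (ii), the right-hand side equals two and (i) applies to $J\setminus\{i\}$.
Thus $\delta(x,x^J)\le|J|+1$, which is at most $\frac32|J|$ when $|J|\ge2$.
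When $|J|=1$, the face $P_J(x)$ is an edge with endpoints $x$ and $x^J$.
\end{proof}

Next we bound the monotone distance to $v$ by a potential.
For a vertex $x$, let $\Phi(x)=\sum_{i=1}^d\varphi_i(x)$, where
\[
\varphi_i(x)=\begin{cases}
0&\text{if }x_i=v_i\neq0,\\
2/3&\text{if }x_i=1\text{ and }v_i\neq1,\\
5/3&\text{otherwise.}
\end{cases}
\]
The path in the next proof has three stages.
The first is related to the opening phase in \cite{Bla22}, where a coordinate is frozen as soon as it reaches $1$ or $-1$.
Here a coordinate that reaches $1$ is frozen only if it agrees with $v$.
Otherwise it receives its true weight in an auxiliary objective, and it may move again.

\begin{lemma}\label{lem: potential}
Every vertex $u$ of $P$ satisfies $\delta(u,v)\le\Phi(u)$.
\end{lemma}

\begin{proof}
In the first two stages we maintain a current vertex $x$ and disjoint sets $E,R$ of indices such that
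\begin{equation}\label{e: inv}
x_i=v_i\neq0\ \text{ for }i\in E,\qquad v_i\le0\ \text{ for }i\in R,\qquad x_i\le0\ \text{ for }i\notin E\cup R.
\end{equation}
These data determine the sets
\[
Z=\{i\notin E\cup R:x_i=0\},\qquad N=\{i\notin E\cup R:x_i=-1\},\qquad K=R\cup Z,
\]
and the face $F=\{y\in P:y_E=v_E\}$, which contains $x$ and $v$.
We start with $x=u$, with $E$ equal to $E_0=\{i:u_i=v_i\ne0\}$, and with $R$ equal to $R_0=\{i:u_i=1,\ v_i\neq1\}$.

\smallskip\noindent\emph{Stage 1.}
During this stage we also maintain a vector $o$ such that $x$ maximizes $o$ over $F$, and
\begin{equation}\label{e: aux}
0\le o\le c,\qquad o_i=c_i\ \text{ for }i\in R,\qquad o_i=0\ \text{ for }i\in E\cup N.
\end{equation}
Initially $o=c[R_0]$.
The stage ends as soon as
\begin{equation}\label{e: quiet}
x\text{ maximizes }c[K]\text{ over }F.
\end{equation}
If \eqref{e: quiet} fails, apply Lemma~\ref{lem: step}(i) with $Q=F$ and $o'=c[K]$ to obtain $\theta$ and $y$.
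Note that $o^\theta$ also satisfies \eqref{e: aux}.
Since $y_E=x_E$ and $y_N\ge x_N$, we have $c(y-x)\ge o'(y-x)>0$, so $y$ is improving.
The vector $o'-o^\theta$ is nonnegative and supported on $Z$, and $(o'-o^\theta)(y-x)>0$.
Hence $y_i=1$ for some $i\in Z$.

We move to $y$.
Each index $i\notin E\cup R$ with $y_i=1$ is added to $E$ if $v_i=1$, and to $R$ otherwise.
This restores \eqref{e: inv}.
The new vector $o$ is obtained from $o^\theta$ by raising the entry of each new index $i\in R$ to $c_i$, and by setting to zero the entries in the new sets $E$ and $N$.
Entries are raised only where $y_i=1$.
They are lowered only where $y_i=-1$ or where the coordinate is constant on the new face $F$.
Therefore $y$ maximizes the new $o$ over the new $F$, and \eqref{e: aux} holds.

Let $E_1$ and $R_1$ be the sets of indices added to $E$ and to $R$ in this stage.
Each step adds at least one index, so the stage ends after at most $|E_1|+|R_1|$ steps.

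\smallskip\noindent\emph{Stage 2.}
By \eqref{e: quiet}, the set of maximizers of $c[K]$ over $F$ is $\{y\in F:y_K=x_K\}=P_N(x)$.
So $N$ is admissible for $x$.
Let $N^+=\{i\in N:v_i=1\}$.
As long as $N^+$ contains a flipped set, we choose a minimal one $J$, move to $x^J$, and transfer $J$ from $N$ to $E$.
The vertex $x^J$ agrees with $v$ on $J$ and with $x$ elsewhere, so \eqref{e: inv} and \eqref{e: quiet} are preserved.
If $E_2$ is the set of all transferred indices, this stage takes at most $\frac32|E_2|$ steps by Lemma~\ref{lem: flip}(ii).

\smallskip\noindent\emph{Stage 3.}
Now $x$ and all the sets above keep their final values, and we compare two routes from $x$ to $v$.

On the face $\{y\in F:y_N=x_N\}$, the functions $cy$ and $c[K]y$ differ by a constant.
By \eqref{e: quiet}, $x$ is the optimum of this face.
Lemma~\ref{lem: release} provides the first route:
\begin{equation}\label{e: first}
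\delta(x,v)\le\sum_{i\in N}(1+v_i)\le2|N|.
\end{equation}

The second route begins by going to $w=x^{N^+}$.
No subset of $N^+$ is flipped, so this takes at most $|N^+|$ steps by Lemma~\ref{lem: flip}(i).
Let $F'=\{z\in F:z_i=-1\text{ for }i\in N\setminus N^+\}$.
For a vertex $y$ of $F'$, define
\[
S(y)=\{i\in K:y_i\neq0\},\qquad F_y=\{z\in F':z_{S(y)}=y_{S(y)}\}.
\]
The set of maximizers of $c[K]$ over $F'$ is $P_{N^+}(x)$, and its optimum is $w$.
Hence $y=w$ has the property that $y$ maximizes $c+\lambda c[K]$ over $F_y$ for some $\lambda\ge0$.
If a vertex $y$ with this property is not the optimum of $F_y$, we move to the improving neighbor $y'\in F_y$ given by Lemma~\ref{lem: step}(ii) with $a=c[K]$.
Since $F_{y'}\subseteq F_y$, the vertex $y'$ has the same property.
Since $c[K]y'<c[K]y$, some $i\in K$ has $y_i=0$ and $y'_i=-1$.
We say that such an index \emph{drops}; its coordinate then stays at $-1$.
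Thus we reach a vertex $y^*$ that is the optimum of $F_{y^*}$, in a number of steps not exceeding the number of indices that drop.
The route is completed by Lemma~\ref{lem: release}, which gives
\begin{equation}\label{e: last}
\delta(y^*,v)\le|N\setminus N^+|+\sum_{i\in S(y^*)}|y^*_i-v_i|.
\end{equation}

For $i\in K$, let $q_i=0$ if $i\notin S(y^*)$.
Otherwise let $q_i=|y^*_i-v_i|$, increased by one if $i$ drops.
Then $q_i\le2+v_i$ if $y^*_i=-1$, and $q_i=1-v_i$ if $y^*_i=1$.
So $q_i\le3$ for $i\in Z$, and $q_i\le2$ for $i\in R$ because $v_i\le0$ there.
Altogether,
\begin{equation}\label{e: second}
\delta(x,v)\le|N|+\sum_{i\in K}q_i\le|N|+2|R|+3|Z|.
\end{equation}

Two thirds of \eqref{e: first} plus one third of \eqref{e: second} yields $\delta(x,v)\le\frac53|N|+\frac23|R|+|Z|$.
The sets $E_0,E_1,E_2,R_0,R_1,N,Z$ partition the indices, and $R=R_0\cup R_1$.
Adding up the three stages, we obtain
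\begin{equation}\label{e: total}
\begin{split}
\delta(u,v)&\le|E_1|+|R_1|+\tfrac32|E_2|+\tfrac53|N|+\tfrac23|R|+|Z|\\
&=\Phi(u)-\tfrac23|E_1|-\tfrac16|E_2|-\tfrac23|Z|.
\end{split}
\end{equation}
In particular $\delta(u,v)\le\Phi(u)$.
\end{proof}

Since $\Phi(u)\le\frac53d$, Lemma~\ref{lem: potential} already gives the theorem when $d$ is not a multiple of three.
To finish, we rule out the case of equality.

\begin{proof}[Proof of Theorem~\ref{th: main}]
It suffices to show that $\delta(u,v)<\frac53d$ for every vertex $u$.
Suppose instead that $\delta(u,v)=\frac53d$.
We run the construction of Lemma~\ref{lem: potential} from $u$ and keep its notation.

Equality holds in \eqref{e: total} and in every estimate leading to it, and $\Phi(u)=\frac53d$.
Thus $E_0,R_0,E_1,E_2$ and $Z$ are empty, so that $F=P$ and $K=R$, and Stage~2 makes no move.
Write $n=|N|$ and $r=|R|$.
Stage~1 consists of exactly $r$ steps, each of which adds exactly one index to $R$.
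Equality in \eqref{e: first} and \eqref{e: second} gives
\[
\delta(x,v)=2n=n+2r,\qquad N^+=N,\qquad\delta(x,w)=n,\qquad q_i=2\ \text{ for all }i\in R.
\]
In particular $n=2r$ and $r=d/3\ge1$.
Recall also that no subset of $N$ is flipped for $x$.

\begin{claim}\label{c: corner}
We have $x_i=1$ and $v_i=-1$ for all $i\in R$.
\end{claim}

\begin{cpf}
All $q_i$ are positive, so $S(y^*)=R$.
Suppose that $y^*\ne w$.
Let $y$ be the vertex before $y^*$ on the second route, and let $j$ be an index that drops in the step from $y$ to $y^*$.
Consider the face $Q=\{z\in P:z_i=y^*_i\text{ for }i\in R\setminus\{j\}\}$, which is contained in $F_y$.
The vertex $y^*$ maximizes $c+\lambda c[R]$ over $F_y$ for some $\lambda\ge0$.
It also minimizes $c[R]$ over $Q$, because $y^*_j=-1$.
Hence $y^*$ is the optimum of $Q$.
By Lemma~\ref{lem: release}, the term $|y^*_j-v_j|=q_j-1=1$ can be omitted from \eqref{e: last}.
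This gives $\delta(x,v)\le n+2r-1$, a contradiction.

Therefore $y^*=w$ and no index drops.
As $w_R=x_R$, we get $|x_i-v_i|=q_i=2$ for all $i\in R$, and the claim follows from $v_i\le0$.
\end{cpf}

Let $x'$ be the vertex before $x$ in Stage~1, and let $h$ be the index added to $R$ in the step from $x'$ to $x$.
Then $x'_h=0$ and $x'_N\le0$.
Let $A=\{i\in N:x'_i=0\}$.
The vertex $x'$ is reached after $r-1$ steps and $\delta(u,v)=r+2n$, so $\delta(x',v)\ge2n+1$.
Consequently,
\begin{equation}\label{e: far}
\delta(y,v)\ge2n\quad\text{for every improving neighbor $y$ of $x'$.}
\end{equation}
Define the face $G=\{y\in P:y_i=1\text{ for }i\in R\setminus\{h\}\}$, which contains $x$ and $w$.

\begin{claim}\label{c: face}
We have $w_N\ge0$ and $x'\in G$.
Moreover, no improving neighbor $y\in G$ of $x'$ has $y_i=v_i$ for an index $i\in N\cup\{h\}$.
\end{claim}

\begin{cpf}
If $w_i=-1$ for some $i\in N$, then $w=x^{N\setminus\{i\}}$, and Lemma~\ref{lem: flip}(i) gives $\delta(x,w)\le n-1$.
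So $w_N\ge0$.
Let $o^\theta\ge0$ be the vector used in the last step of Stage~1.
Both $x'$ and $x$ maximize it over $P$.
Since $w_R=x_R$ and $w_i>x_i$ for all $i\in N$, the vector $o^\theta$ vanishes on $N$.
Hence $0=o^\theta(x-x')=\sum_{i\in R}o^\theta_i(1-x'_i)$.
As $o^\theta_i=c_i>0$ for $i\in R\setminus\{h\}$, we obtain $x'\in G$.

A vertex $y\in G$ that agrees with $v$ in an index of $N\cup\{h\}$ has $\Phi(y)\le\frac53n+\frac23(r-1)<2n$.
By Lemma~\ref{lem: potential} and \eqref{e: far}, it is not an improving neighbor of $x'$.
\end{cpf}

\begin{claim}\label{c: one}
The set $A$ is empty, that is, $x'=x-e^h$.
\end{claim}

\begin{cpf}
Suppose that $A\ne\emptyset$, and let $\alpha=\sum_{i\in A}c_i>0$.
The step from $x'$ to $x$ is improving, so $c_h>\alpha$.
Let $b=c[A]+\alpha e^h$.
Since $bx'=0<\alpha\le bw$, the vertex $x'$ has a neighbor $y\in G$ with $by>0$.
From $c[A]y\le\alpha$ we deduce $y_h\ge0$.
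The coordinates of $x'$ in $N\setminus A$ equal $-1$, so
\[
c(y-x')\ge c[A]y+c_hy_h\ge by>0.
\]
Thus $y$ is improving, and Claim~\ref{c: face} gives $y_N\le0$.
Now $by>0$ forces $y_h=1$, and $y_i=0$ for some $i\in A$.

We have $\Phi(y)=\frac53n+\frac23r=2n$.
Run the construction of Lemma~\ref{lem: potential} from $y$.
It starts with $R_0=R$ and with a nonempty set $Z$, and $v_i=1$ for all $i\notin R_0$.
If its first stage makes a step, then $E_1\neq\emptyset$; otherwise $Z$ remains nonempty.
In both cases \eqref{e: total} gives $\delta(y,v)<2n$, contrary to \eqref{e: far}.
\end{cpf}

The set $N\cup\{h\}$ is admissible for $x$, because $P_{N\cup\{h\}}(x)=G$.
Also $x^{\{h\}}=x$, because $x_h=1$ and $c_h>0$.

\begin{claim}\label{c: pair}
There is an index $i\in N$ such that $x^{\{i,h\}}=x'+2e^i$ and $c_i>c_h$.
\end{claim}

\begin{cpf}
If no subset of $N\cup\{h\}$ were flipped, Lemmas~\ref{lem: flip}(i) and~\ref{lem: release} would give $\delta(x,v)\le(n+1)+2(r-1)<2n$.
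So there is a minimal flipped set $J\subseteq N\cup\{h\}$.
It is not contained in $N$, and it is not $\{h\}$.
Hence it consists of $h$ and of $t\ge1$ indices of $N$.
The vertex $x^J$ agrees with $v$ on $J$ and with $x$ elsewhere, so $\Phi(x^J)=2n-\frac{5t+2}{3}$.
Since $\delta(x,v)=2n$, Lemma~\ref{lem: potential} implies $\delta(x,x^J)\ge\frac{5t+2}{3}$.
On the other hand, $\delta(x,x^J)\le t+2$ by Lemma~\ref{lem: flip}(ii), and $\delta(x,x^J)\le2t$ by Lemma~\ref{lem: release} and $x=x^{\{h\}}$.
It follows that $t=2$ and $\delta(x,x^J)=4$.

Take $i\in J\cap N$, and let $p=x^{\{i,h\}}$.
By Lemma~\ref{lem: release}, $\delta(p,x^J)\le2$ and $\delta(x,p)\le1+p_i$.
Hence $p_i=1$ and $\delta(x,p)=2$.
By the minimality of $J$, neither $\{i,h\}$ nor $\{i\}$ is flipped, which excludes $p_h=-1$ and $p_h=1$ respectively.
So $p=x'+2e^i$.

In the coordinates $i$ and $h$, the face $P_{\{i,h\}}(x)$ is a polygon with vertices $x=(-1,1)$, $x'=(-1,0)$, $p=(1,0)$, and possibly others.
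As $\delta(x,p)=2$, the segment from $x$ to $p$ is a diagonal.
The polygon therefore has a vertex on the side of this diagonal opposite to $x'$, which can only be $(0,1)$ or $(1,1)$.
Since $p$ is the optimum of the polygon, this vertex is $(0,1)$, and $c_i>c_h$.
\end{cpf}

Let $i$ be as in Claim~\ref{c: pair}, and consider the polygon $Q=P_{\{i,h\}}(x)\subseteq G$.
If $z_h\ge0$ for all $z\in Q$, then the segment from $x'$ to $p=x'+2e^i$ is an edge of $Q$.
In this case $p$ is an improving neighbor of $x'$ with $p_i=v_i$, which contradicts Claim~\ref{c: face}.

Otherwise, $x'$ has a neighbor $y\in Q$ with $y_h=-1=v_h$.
We have $y_i\ge0$, since the vertex $x'$ cannot be the midpoint of $x$ and $y$.
Then $c(y-x')\ge c_i-c_h>0$, so $y$ is improving, and Claim~\ref{c: face} is contradicted again.
\end{proof}

\section{Further directions}

The paths in Lemma~\ref{lem: potential} are built with knowledge of the optimum $v$, so they do not come from a pivot rule.
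The edge rule of \cite{Bla22} needs no such knowledge, and it takes at most $3d$ steps on a full-dimensional half-integral polytope.
We do not know whether an efficient rule can guarantee $\frac53d+O(1)$ steps.

A second question concerns the starting vertex.
For $m\ge1$, the vertex $u^m$ in the proof of Theorem~\ref{th: tight} does not minimize $cx$.
If paths are required to start at the minimizer, the worst case lies between $\floor*{\frac32d}$, attained by the products of hexagons in \cite{DelMic16}, and $\floor*{\frac{5d-1}{3}}$.
Its exact value remains to be found.

\end{document}
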